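\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSigmaL}{\mathrm{P}\Sigma\mathrm{L}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\Dfour}{{}^3\mathrm{D}_4}
\newcommand{\ty}{\mathsf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cubic graphs of twice odd order]{A short proof of Parker's theorem on
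semisymmetric cubic graphs of twice odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected cubic graph. A group
$G\le\Aut(\Gamma)$ acts \emph{semisymmetrically} on $\Gamma$ if it is
transitive on the edges and intransitive on the vertices. In that case the
stabilizers $G_1$ and $G_2$ of the two ends of an edge generate $G$, the edge
stabilizer $S$ has index $3$ in each of them, and no non-trivial subgroup of
$S$ is normal in both. A triple $(G_1,G_2,S)$ of finite groups with the last
two properties is a \emph{Goldschmidt amalgam}. Goldschmidt \cite{Gold} showed
that there are fifteen of these, and that $S$ is always a $2$-group. His list
underlies both the census \cite{CMMP} and classifications for particular
orders, of which \cite{WHY} is a recent example.

A \emph{completion} of an amalgam is a group generated by copies of $G_1$ and
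$G_2$ in which the two copies of $S$ are identified. A finite completion $G$ is
a \emph{Sylow completion} if $S$ is a Sylow $2$-subgroup of $G$. For a group
acting semisymmetrically on $\Gamma$, this says that $\Gamma$ has twice odd
order. A normal subgroup $R$ of $G$ is \emph{regular} if
$R\cap G_1=R\cap G_2=1$, that is, if $R$ is semiregular on the vertices of the
coset graph. The purpose of this note is to simplify the proof of the following
theorem.

\begin{theorem}[Parker \cite{Parker}]\label{main}
Every Sylow completion $G$ of a Goldschmidt amalgam has a regular normal
subgroup $R$ of odd order for which $G/R$ is one of the groups in the third
column of Table~\ref{answers}, with $p$ a prime satisfying the stated condition.
\end{theorem}

In terms of graphs, the theorem reads as follows.

\begin{theorem}\label{graph}
If $G$ acts semisymmetrically on a connected cubic graph of twice odd order,
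then $G/R$ appears in Table~\ref{answers} for some normal subgroup $R$ of odd
order which is semiregular on the vertices.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{||clll||}
\hline\hline
Division&Types&$G/R$, respectively&Condition\\ \hline
1&$\ty_1,\ty_1^1$&$3$, $\Sym(3)$&\\ \hline
2&$\ty_1,\ty_1^1$&$3^2$, $3^2.2$&\\
 &$\ty_1^2,\ty_1^3$&$3\wr2$, $\Sym(3)\times\Sym(3)$&\\ \hline
3&$\ty_2,\ty_2^1,\ty_2^2$&$3^3.\Alt(4)$, $3^3.\Sym(4)$, $3^3.\Sym(4)$&\\
 &$\ty_2^3,\ty_2^4$&$\Sym(3)\wr3$, $\Sym(3)\wr\Sym(3)$&\\ \hline
4&$\ty_1^3$&$\PSL_2(p)$&$p\equiv\pm11\ (24)$\\ \hline
5&$\ty_2,\ty_2^1$&$\PSL_2(p)$, $\PGL_2(p)$&$p\equiv\pm11\ (24)$\\ \hline
6&$\ty_2^2,\ty_2^4$&$\Alt(7)$, $\Sym(7)$&\\ \hline
7&$\ty_2^1$&$\PSL_2(p)$&$p\equiv\pm23\ (48)$\\ \hline
8&$\ty_2^1,\ty_2^4$&$\PSL_2(p^2)$, $\PSigmaL_2(p^2)$&$p\equiv\pm5\ (24)$\\ \hline
9&$\ty_3$&$\PSL_2(p)$&$p\equiv\pm7\ (16)$\\ \hline
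10&$\ty_3,\ty_3^1$&$\PSL_2(p^2)$, $\PSigmaL_2(p^2)$&$p\equiv\pm3\ (8)$\\ \hline
11&$\ty_4,\ty_4^1$&$\PSL_3(p)$, $\PSL_3(p).2$&$p\equiv5\ (8)$\\ \hline
12&$\ty_4,\ty_4^1$&$\PSU_3(p)$, $\PSU_3(p).2$&$p\equiv3\ (8)$\\ \hline
13&$\ty_5,\ty_5^1$&$\M_{12}$, $\Aut(\M_{12})$&\\ \hline
14&$\ty_5,\ty_5^1$&$\Gtwo(p)$, $\Aut(\Gtwo(3))$&$p\equiv\pm3\ (8)$\\
\hline\hline
\end{tabular}
\medskip
\caption{The quotients $G/R$}\label{answers}
\end{table}

The proof in \cite{Parker} is the only earlier one that we know, and we keep
its plan: reduce to an almost simple group, identify the socle from its Sylow
$2$-subgroup, and then determine the field. We rely on Goldschmidt's theorem
and on the same characterizations of simple groups (Theorem~\ref{char}). The
classification of all finite simple groups is not needed. The simplifications
are in the rest of the argument.

The main one concerns the field. Parker places the amalgam inside a subfield
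subgroup by a separate analysis of each family. For $\PSL_3(q)$ and $\PSU_3(q)$
he quotes the classification of completions in dimension $3$ by Parker and
Rowley \cite{PR}. For $\Gtwo(q)$ and $\Dfour(q)$ he uses Kleidman's papers on
maximal subgroups \cite{K1,K2} and a machine calculation. We use instead one
elementary coprime action lemma (Lemma~\ref{descent}). It shows that a field
automorphism of odd order which centralizes the Sylow $2$-subgroup centralizes
a generating set, and so is trivial. Its hypothesis is checked from the
centralizer of an involution and, in dimension $3$, one change of basis.

Secondly, two $2$-groups have to be excluded as Sylow subgroups of the socle.
For $2\times\Dih(8)$, the extremal form of Thompson's transfer lemma suffices,
without the $Z^*$-theorem. For the Sylow $2$-subgroup of $\Aut(\M_{12})$, the
argument in \cite{Parker} rests on ten facts obtained by computer, a list of
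transitive subgroups of $\GL_4(2)$ and Gasch\"utz's theorem. We regard $G_1$ as
the affine semilinear group of a ring with $16$ elements and give a short proof
by hand. The subgroup $F$ in that proof, the count of its orbits and the use of
the Frattini argument are taken from Parker. (For a computer-assisted treatment
of all $2$-groups of this order, see \cite{AOV}.)

Section~2 records what we need about the amalgams. Section~3 states the results
quoted about simple groups and contains the transfer arguments. In Section~4 we
prove Theorem~\ref{main}, and afterwards check the second column of
Table~\ref{answers}, which is not part of its statement. We follow \cite{Atlas}
for the shapes of groups, and $\Dih(n)$ is dihedral of order $n$.

\section{The fifteen amalgams}

\begin{theorem}[Goldschmidt \cite{Gold}]
Up to isomorphism and interchanging $G_1$ and $G_2$, the Goldschmidt amalgams
are those of Table~\ref{amalgams}, where $K_i=O^2(G_i)$. In that table $S_{64}$
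and $S_{128}$ are Sylow $2$-subgroups of $\M_{12}$ and $\Aut(\M_{12})$, and
$2^{1+4}=\Q_8\circ\Q_8$.
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{||lllll||}
\hline\hline
Type&$G_1$&$G_2$&$S$&$K_1$, $K_2$\\ \hline
$\ty_1$&$3$&$3$&$1$&$3$, $3$\\
$\ty_1^1$&$\Sym(3)$&$\Sym(3)$&$2$&\\
$\ty_1^2$&$\Sym(3)$&$6$&$2$&\\
$\ty_1^3$&$\Dih(12)$&$\Dih(12)$&$2^2$&\\ \hline
$\ty_2$&$\Alt(4)$&$\Dih(12)$&$2^2$&$\Alt(4)$, $3$\\
$\ty_2^1$&$\Sym(4)$&$\Dih(24)$&$\Dih(8)$&\\
$\ty_2^2$&$\Sym(4)$&$(2^2\times3).2$&$\Dih(8)$&\\
$\ty_2^3$&$2\times\Alt(4)$&$2^2\times\Sym(3)$&$2^3$&\\
$\ty_2^4$&$2\times\Sym(4)$&$\Dih(8)\times\Sym(3)$&$2\times\Dih(8)$&\\ \hline
$\ty_3$&$\Sym(4)$&$\Sym(4)$&$\Dih(8)$&$\Alt(4)$, $\Alt(4)$\\
$\ty_3^1$&$2\times\Sym(4)$&$2\times\Sym(4)$&$2\times\Dih(8)$&\\ \hline
$\ty_4$&$4^2.\Sym(3)$&$(\Q_8\circ4).\Sym(3)$&$4\wr2$&$4^2{:}3$, $\SL_2(3)$\\
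$\ty_4^1$&$4^2.\Dih(12)$&$2^{1+4}.\Sym(3)$&$S_{64}$&\\ \hline
$\ty_5$&$4^2.\Dih(12)$&$2^{1+4}.\Sym(3)$&$S_{64}$&$4^2{:}3$, $2^{1+4}{:}3$\\
$\ty_5^1$&$4^2.(2^2\times3).2$&$2^{1+4}.\Dih(12)$&$S_{128}$&\\
\hline\hline
\end{tabular}
\medskip
\caption{Goldschmidt's list}\label{amalgams}
\end{table}

The five blocks of the table are the \emph{classes} $\ty_1,\dots,\ty_5$, and
the pair $K_1,K_2$ determines the class. We always number $G_1$ and $G_2$ as in
the table. Observe that $G_i=K_iS$ and that $K_i\cap S=O_2(K_i)$ has index $3$
in $K_i$. Since $K_i$ is generated by the Sylow $3$-subgroups of $G_i$,
\begin{equation}\label{dich}
\text{a normal subgroup of $G_i$ either contains $K_i$ or lies in $S$.}
\end{equation}

\begin{lemma}\label{small}
Let $\{i,j\}=\{1,2\}$. If $O_2(K_i)\le O_2(G_j)$, then $|K_i|=3$ and $O_2(G_j)$
is elementary abelian of order at most $8$.
\end{lemma}

\begin{proof}
Put $S_0=O_2(K_1)O_2(K_2)$. The largest subgroup of $S_0$ normal in both
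$K_1S_0$ and $K_2S_0$ is $S$-invariant, and hence trivial. So
$(K_1S_0,K_2S_0,S_0)$ is a Goldschmidt amalgam. By hypothesis
$S_0\le O_2(G_j)$, so $S_0$ is normal in $K_jS_0$. The table now shows that
$|K_i|=3$, and then that $O_2(G_j)$ is as stated.
\end{proof}

Let $\Lambda=(\mathbb Z/4\mathbb Z)[\omega]$ with $\omega^2+\omega+1=0$, so that
$\Lambda/2\Lambda$ is the field of order $4$. Its group of units is
$\Lambda^\times=U\times\gen\omega$, where $U=1+2\Lambda\cong2^2$. Let $\varphi$
be the ring automorphism with $\omega\mapsto\omega^2$.

\begin{lemma}\label{model}
In classes $\ty_4$ and $\ty_5$ we have $Z(S)\le Z(G_2)$. Moreover $W=O_2(K_1)$
can be identified with $(\Lambda,+)$ so that $G_1=W{:}H$ with
$\omega\in H\le\Lambda^\times\gen\varphi$. For type $\ty_5^1$ we have
$H=\Lambda^\times\gen\varphi$. For types $\ty_4^1$ and $\ty_5$ we have
$O_2(G_1)=W\gen{-1}$.
\end{lemma}

\begin{proof}
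Let $C=C_{G_2}(O_2(K_2))$, which is a $2$-group by \eqref{dich}. As
$[C,K_2]\le Z(O_2(K_2))$, which has order $2$, the elements of order $3$ in
$K_2$ centralize $C$. Hence $[C,K_2]=1$ and $Z(S)\le Z(G_2)$. It follows that
$C_S(K_1)\cap Z(S)$ is normal in $G_1$ and $G_2$, so $C_S(K_1)=1$.

An element $\omega\in K_1$ of order $3$ acts without fixed points on
$W\cong4^2$. Thus $W$ is a free $\Lambda$-module of rank one, and $G_1=W{:}H$
with $H=N_{G_1}(\gen\omega)$. The normal $2$-subgroup $C_H(W)$ of $H$
centralizes $K_1$, so it is trivial. The normalizer of $\gen\omega$ in $\Aut(W)$
is $\Lambda^\times\gen\varphi$, of order $24$. Finally, if $H\cong\Dih(12)$,
then its central involution is an element of $U$ fixed by $\varphi$, namely
$-1$.
\end{proof}

\section{Simple groups with given Sylow $2$-subgroups}

\begin{theorem}\label{char}
Let $T$ be a Sylow $2$-subgroup of a non-abelian finite simple group $L$. Then
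$|T|\ge4$, by \cite{FT} and Burnside's transfer theorem, and the following hold.
\begin{enumerate}
\item \cite{GW} If $T\cong2^2$, then $L\cong\PSL_2(q)$ with
$q\equiv\pm3\pmod8$. If $T\cong\Dih(8)$, then $L\cong\Alt(7)$, or
$L\cong\PSL_2(q)$ with $q\equiv\pm7\pmod{16}$.
\item \cite{Walter,Bender,JT} If $T\cong2^3$, then each involution centralizer
in $L$ is isomorphic to $2^3$ or to $2\times\PSL_2(r)$, where $r$ is $5$ or a
power of $3$.
\item \cite{ABG1,ABG2} If $T\cong4\wr2$, then $L\cong\PSL_3(q)$ with
$q\equiv5\pmod8$, or $L\cong\PSU_3(q)$ with $q\equiv3\pmod8$.
\item \cite{GH} If $T\cong S_{64}$, then $L\cong\M_{12}$, or $L\cong\Gtwo(q)$ or
$\Dfour(q)$ with $q\equiv\pm3\pmod8$.
\end{enumerate}
\end{theorem}

We use the orders and the outer automorphism groups of these groups, and the
following textbook facts; see \cite[II.8]{Huppert} and
\cite[\S2.5, Table 4.5.1]{GLS}. Here $q=p^a$ is odd.

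\begin{itemize}
\item[(F1)] Let $q\equiv\eps\pmod4$ with $\eps=\pm1$. An involution of
$\PSL_2(q)$ has a dihedral centralizer of order $q-\eps$ in $\PSL_2(q)$, and of
order $2(q-\eps)$ in $\PGL_2(q)$. A fours group in $\PSL_2(q)$ is
self-centralizing. Its normalizer in $\PGL_2(q)$ is $\Sym(4)$, and its
normalizer in $\PSL_2(q)$ is $\Alt(4)$ if $q\equiv\pm3\pmod8$. For $q=p$ or
$p^2$, every extension $\PSL_2(q).2\le\Aut(\PSL_2(q))$ other than
$\PSigmaL_2(p^2)$ has dihedral or semidihedral Sylow $2$-subgroups.
\item[(F2)] Let $L=\Gtwo(q)$ and $e=1$, or $L=\Dfour(q)$ and $e=3$. The
centralizer of an involution $z$ has a subgroup $A_1A_2$ of index $2$, where
$A_1\cong\SL_2(q)$ and $A_2\cong\SL_2(q^e)$ are commuting normal subgroups with
$A_1\cap A_2=\gen z$. The field automorphism of $L$ induced by $x\mapsto x^p$
has order $ea$ and centralizes $\Gtwo(p)$.
\end{itemize}

The next lemma is a well-known form of Thompson's transfer lemma.

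\begin{lemma}\label{thompson}
Suppose that the finite group $X$ has no subgroup of index $2$. Let $S$ be a
Sylow $2$-subgroup, $M$ a maximal subgroup of $S$, and $x\in S$ an involution.
Then $x^g\in M$ and $C_S(x)^g\le S$ for some $g\in X$.
\end{lemma}

\begin{proof}
The involution $x$ acts as an even permutation on the $2|X:S|$ cosets of $M$,
so the number that it fixes is twice an odd number. Hence the set of cosets
$Sh$ with $hxh^{-1}\in M$ has odd size. The $2$-group $C_S(x)$ permutes this
set and so fixes some member $Sh$. Take $g=h^{-1}$.
\end{proof}

\begin{lemma}\label{2D8}
A finite group with Sylow $2$-subgroup $S=\gen x\times M\cong2\times\Dih(8)$
has a subgroup of index $2$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{thompson} gives $g$ normalizing $S$ with
$x^g\in Z(S)\cap M=S'$. But $x\notin S'$.
\end{proof}

\begin{lemma}\label{128}
Let $(G_1,G_2,S)$ have type $\ty_5^1$. A finite group $X$ containing $G_1$ with
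odd index has a subgroup of index $2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{model} we may take $S=WU\gen\varphi$. Put
\[
Z=2W,\quad Q=C_S(Z)=WU,\quad F=Z\times U,\quad F_0=Z\times\gen{-1},
\]
and let $x=1+2\omega\in U$. For $w\in W$ and $u\in U$, the square of $wu$ in
$Q$ is the element $(1+u)w$ of $W$. If $u\ne-1$, then $1+u$ is twice a unit.
Hence
\begin{equation}\label{inv}
\text{the involutions of $Q\setminus F$ are the elements of }
(W\setminus Z)\cdot(-1).
\end{equation}
They generate $W\gen{-1}$, which meets $F$ in $F_0$.

We claim that $F$ is the only elementary abelian subgroup of order $16$ in $S$.
Indeed, as $S/W\cong\Dih(8)$, such a subgroup contains $Z$, so it lies in $Q$
and covers $Q/W$. It is therefore generated by $Z$ and by involutions in $Wx$
and $W(-x)$. These lie in $F$ by \eqref{inv}.

Assume that $X$ has no subgroup of index $2$, and apply Lemma~\ref{thompson}
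with $M=W\gen{-1,\varphi}$. Since $F\le C_S(x)$, the claim shows that $g$
normalizes $F$, and so $x^g\in F\cap M=F_0$. Now $[W,u]=Z$ for $1\ne u\in U$,
and $\varphi$ interchanges $x$ and $-x$. So the orbits of $G_1$ on the
involutions of $F$ are $Z\setminus\{1\}$, $F_0\setminus Z$ and
$F\setminus F_0$, of lengths $3$, $4$ and $8$. The orbit of $x$ under
$A=N_X(F)/C_X(F)\le\GL_4(2)$ thus has length $11$, $12$ or $15$. Since $11$
does not divide $|\GL_4(2)|$, the length is divisible by $3$. As $\omega$ fixes
$x$, it follows that a Sylow $3$-subgroup of $A$ containing $\omega$ has order
$9$. This abelian group preserves the decomposition
$F=[F,\omega]\times C_F(\omega)=Z\times U$, and must act non-trivially on both
factors.

Consequently $B=N_X(F)\cap N_X(Z)$ is transitive on the involutions of $F/Z$.
The group $Q$ is a Sylow $2$-subgroup of the normal subgroup
$C_B(Z)\cap C_B(F/Z)$ of $B$. By the Frattini argument, $N_B(Q)$ is also
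transitive on the involutions of $F/Z$. But $N_B(Q)$ normalizes $F_0$ by
\eqref{inv}, and $|F_0/Z|=2$. This is a contradiction.
\end{proof}

\section{The Sylow completions}

Let $G$ be a Sylow completion of $\cA=(G_1,G_2,S)$, and let $R$ be maximal
among its regular normal subgroups. Then $R$ has odd order, because
$R\cap S=1$. Also $G/R$ is a Sylow completion of $\cA$ with no non-trivial
regular normal subgroup. \emph{We therefore assume from now on that $R=1$.}

\begin{lemma}\label{minimal}
If $N$ is a minimal normal subgroup of $G$, then for some ordering
$\{i,j\}=\{1,2\}$ we have $K_i\le N$, $N=\gen{K_i^{G_j}}$ and $G=NG_j$.
\end{lemma}

\begin{proof}
If $N$ contains neither $K_1$ nor $K_2$, then $N\cap G_1=N\cap S=N\cap G_2$ by
\eqref{dich}. This subgroup is normal in $G_1$ and $G_2$, so it is trivial and
$N$ is regular, a contradiction. The rest follows from $G=\gen{K_i,G_j}$.
\end{proof}

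\begin{lemma}\label{soluble}
If $G$ has an abelian minimal normal subgroup $N$, then $G$ and the type of
$\cA$ are as in divisions $1$--$3$ of Table~\ref{answers}.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{minimal}, $K_i$ is abelian. So $|K_i|=3$, $N$ is
a $3$-group, and the class is $\ty_1$ or $\ty_2$.

In class $\ty_1$, the group $NK_j$ is a normal $3$-subgroup of $G$, so it
centralizes $N$. Hence $N=K_i$, the group $K_1K_2$ is normal of order $3$ or
$9$, and $G=K_1K_2S$. As $C_S(K_1K_2)$ is normal in $G$, it is trivial. This
gives division~1 if $K_1=K_2$, and division~2 otherwise.

In class $\ty_2$ we have $i=2$ and $N\cap G_1\le O_3(G_1)=1$. The fours group
$O_2(K_1)$ does not centralize $K_2$, since it is not normal in $G_2$. The
$G_1$-conjugates of $K_2$ therefore afford its three non-trivial characters,
and $N\cong3^3$ is their direct product. The group $C_{G_1}(N)$ lies in
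$N_{G_1}(K_2)=S$ and is normal in $G$, so it is trivial. Thus $G=3^3{:}G_1$,
with $G_1$ embedded in the monomial group $2\wr\Sym(3)\cong2\times\Sym(4)$. The
five possibilities for $\cA$ give division~3.
\end{proof}

From here on, $G$ has no abelian minimal normal subgroup. Fix a minimal normal
subgroup $L$ of $G$, and its Sylow $2$-subgroup $T=S\cap L$.

\begin{lemma}\label{simple}
The group $L$ is simple, $C_G(L)=1$, and one of the following holds.
\begin{enumerate}
\item[(a)] $L=\gen{K_1,K_2}$ and $G=LS$. With $L_i=K_iT$, the triple
$\cA_L=(L_1,L_2,T)$ is a Goldschmidt amalgam in the same class as $\cA$.
\item[(b)] $L=\gen{K_i^{G_j}}$ with $|K_i|=3$, the index $|G:L|$ is divisible
by $3$, and $T$ is a normal elementary abelian subgroup of $G_j$ of order at
most $8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $i$ and $j$ as in Lemma~\ref{minimal}. The normal subgroup $C_G(L)$
embeds in the soluble group $G/L$, so it is trivial.

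Suppose that $K_j\not\le L$. Then $T=L\cap G_j$ is normal in $G_j$ by
\eqref{dich}, and $G/L\cong G_j/T$. Since $O_2(K_i)\le T\le O_2(G_j)$,
Lemma~\ref{small} gives (b). Each simple factor of $L$ has order divisible by
$4$, so there is only one.

Suppose that $K_j\le L$. As $\gen{K_1,K_2}$ is normal in $G$, it equals $L$,
and $G=LS$. Let $L_0$ be a simple factor of $L$. If $L_0$ contains neither
$K_1$ nor $K_2$, then $L_0\cap L_1=L_0\cap T=L_0\cap L_2$. This Sylow
$2$-subgroup of $L_0$ is then normal in $L$, which is absurd. So $L_0$ contains
$K_1$ or $K_2$, and is therefore normalized by $S$. Hence $L=L_0$. Finally
$|L_1:T|=|L_2:T|=3$, and no non-trivial subgroup of $T$ is normal in the simple
group $\gen{L_1,L_2}=L$. So (a) holds.
\end{proof}

Put $\cK=\{K_1,K_2\}$ in case (a), and let $\cK$ be the set of $G_j$-conjugates
of $K_i$ in case (b). In both cases the members of $\cK$ generate $L$. Each
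$K\in\cK$ is normalized by $T$, and satisfies $O_2(K)\le T$ and
$|K:O_2(K)|=3$. If $T$ is abelian, then some member of $\cK$ has order $3$.

\begin{lemma}\label{four}
$T$ is isomorphic to $2^2$, $\Dih(8)$, $4\wr2$ or $S_{64}$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{simple}, \ref{2D8} and \ref{128} and Table~\ref{amalgams}, we
need only exclude $T\cong2^3$. In that case a member of $\cK$ of order $3$ is
centralized by a fours group in $T$, so an involution centralizer contains
$2^2\times3$. This contradicts Theorem~\ref{char}(2), because the groups
$\PSL_2(r)$ there have no element of order $6$.
\end{proof}

Theorem~\ref{char} now identifies $L$ up to the choice of field. The field is
determined by the following observation.

\begin{lemma}\label{descent}
Let $\sigma\in\Aut(L)$ have odd order and centralize $T$. Suppose that for each
$K\in\cK$ either
\begin{enumerate}
\item[(i)] $\sigma$ normalizes $K$; or
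\item[(ii)] $K$ normalizes a normal subgroup $Q$ of $T$ such that $C_L(Q)$ is a
$2$-group.
\end{enumerate}
Then $\sigma=1$.
\end{lemma}

\begin{proof}
Let $y\in K\in\cK$ and $u=y^{-1}y^\sigma$. In case (i), $\sigma$ acts trivially
on the group $K/O_2(K)$ of order $3$, so $u\in O_2(K)\le T$. In case (ii), $y$
and $y^\sigma$ induce the same automorphism of $Q$, so $u\in C_L(Q)$. This is a
normal $2$-subgroup of $N_L(Q)$, so again $u\in T$. Hence $y^{\sigma^n}=yu^n$
for all $n$. Taking $n$ to be the order of $\sigma$ shows that the $2$-element
$u$ is trivial. So $\sigma$ centralizes $\gen\cK=L$.
\end{proof}

\begin{lemma}\label{L2}
Suppose that $T\cong2^2$ or $\Dih(8)$, and $L=\PSL_2(q)$ with $q$ a power of
the odd prime $p$. Then case {\rm(a)} holds, and so does one of the following.
\begin{enumerate}
\item $T\cong2^2$, $q=p\equiv\pm11\pmod{24}$, and $G=L$ or $\PGL_2(p)$.
\item $T\cong\Dih(8)$, $q=p\equiv\pm7\pmod{16}$, and $G=L$.
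\item $T\cong\Dih(8)$, $q=p^2$ with $p\equiv\pm3\pmod8$, and $G=L$ or
$\PSigmaL_2(p^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=q_0^m$ with $m$ odd and as large as possible. A field automorphism of
order $m$ centralizes $\PSL_2(q_0)$, which has odd index in $L$, so it has a
conjugate $\sigma$ centralizing $T$. Let $K\in\cK$. If $K\cong\Alt(4)$, then
(ii) holds with $Q=O_2(K)$, by (F1). Otherwise $|K|=3$, and some involution
$z\in T$ centralizes $K$. Then $K$ is the only subgroup of order $3$ in the
dihedral group $C_L(z)$, and (i) holds. So $m=1$ by Lemma~\ref{descent}. As
$q\not\equiv1\pmod{16}$, either $q=p$, or $q=p^2$ with $p\equiv\pm3\pmod8$. In
particular $\Out(L)$ is a $2$-group, which rules out case (b).

If $T\cong2^2$, then $q=p\equiv\pm3\pmod8$. Some member of $\cK$ has order $3$,
so $12$ divides $|C_L(z)|=p-\eps$, and (1) follows. If $T\cong\Dih(8)$, then
the class is $\ty_2$ or $\ty_3$. So either $G=L$ or $S\cong2\times\Dih(8)$, and
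(F1) gives (2) or (3).
\end{proof}

\begin{lemma}\label{L3}
If $T\cong4\wr2$, then $L\cong\PSL_3(p)$ with $p\equiv5\pmod8$, or
$L\cong\PSU_3(p)$ with $p\equiv3\pmod8$, where $p$ is prime. Moreover $G=L$ or
$L.2$.
\end{lemma}

\begin{proof}
Here $\cA_L$ has type $\ty_4$. By Theorem~\ref{char}(3), $L=\PSL_3(q)$ or
$\PSU_3(q)$, where $q=p^a$ and $a$ is odd. Let $X=\PGL_3(q)$ or
$\mathrm{PGU}_3(q)$ accordingly. We represent elements of $X$ by matrices on a
basis $e_1,e_2,e_3$, orthonormal in the unitary case. By Sylow's theorem we may
take $T=W\gen t$, where $W$ consists of the diagonal matrices whose entries are
fourth roots of unity, and $t$ is the permutation matrix of $(1\,2)$. As $W$ is
the only abelian maximal subgroup of $T$, we have $W=O_2(K_1)$.

The group $L_1$ normalizes $W$, so it is monomial. It induces $\Sym(3)$ on the
coordinate axes, by Lemma~\ref{model}. Thus $L_1=\gen{T,t'}$ for a conjugate
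$t'$ of $t$ which induces $(2\,3)$. Since $t'$ is an involution, it is
represented by a map $e_1\mapsto e_1$, $e_2\mapsto\lambda e_3$,
$e_3\mapsto\lambda^{-1}e_2$, with $\lambda^{q+1}=1$ in the unitary case.
Replace $e_3$ by $\lambda e_3$. This leaves the matrices of $T$ unchanged and
makes $t'$ a permutation matrix.

Let $\sigma$ raise all matrix entries to the power $p^2$. It has order $a$ and
centralizes $L_1$. The central involution $z=\mathrm{diag}(-1,-1,1)$ of $T$ is
central in $L_2$, by Lemma~\ref{model}, and $C_X(z)\cong\GL_2(q)$ or
$\mathrm{GU}_2(q)$. Hence $K_2\le L_2'$ lies in the $\sigma$-invariant subgroup
$J\cong\SL_2(q)$ of $C_X(z)$. As $q\equiv\pm3\pmod8$, (F1) gives
$K_2=N_J(O_2(K_2))$, so $\sigma$ normalizes $K_2$. By Lemma~\ref{descent},
$a=1$. Finally, $G/L$ is a $2$-subgroup of $\Out(L)\cong2$ or $\Sym(3)$.
\end{proof}

\begin{lemma}\label{G2}
If $T\cong S_{64}$, then $L\cong\M_{12}$, or $L\cong\Gtwo(p)$ for a prime
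$p\equiv\pm3\pmod8$. Moreover $G$ is $L$, $\Aut(\M_{12})$ or $\Aut(\Gtwo(3))$.
\end{lemma}

\begin{proof}
Here $\cA_L$ has type $\ty_4^1$ or $\ty_5$. Suppose that $L\not\cong\M_{12}$.
Then $L$ is as in (F2), with $p\equiv\pm3\pmod8$ and $a$ odd. The subgroup
$\Gtwo(p)$ has odd index, so $T$ is centralized by an automorphism $\sigma$ of
odd order $ea$. We verify (ii) for $K_1$ and $K_2$.

Let $\gen z=Z(O_2(K_2))$, so that $L_2\le C_L(z)$. In the notation of (F2), put
$D_k=T\cap A_k\cong\Q_8$ and $D=T\cap A_1A_2=D_1D_2$. As $K_2=O^2(K_2)$, we have
$K_2\le A_1A_2$. So the abelian group $D/\gen z$ contains $O_2(K_2)/\gen z$. By
\eqref{dich}, the centralizer in $L_2$ of the latter group is a normal
$2$-subgroup. Hence $D\le O_2(L_2)$, and comparing orders gives $D=O_2(L_2)$.

Next, $Q=O_2(L_1)=W\gen{-1}$ has index $2$ in $T$. It contains no quaternion
group, since its elements of order $4$ lie in $W$. Therefore $E=Q\cap D$
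satisfies $ED_1=ED_2=D$, and $z\in D'\le E$. An element of odd order in
$C_L(E)$ thus lies in $A_1A_2$. Its image in each of the groups
$A_1A_2/A_2\cong\PSL_2(q)$ and $A_1A_2/A_1\cong\PSL_2(q^e)$ centralizes a fours
group, and so is trivial by (F1). Hence $C_L(E)$ is a $2$-group, and so are its
subgroups $C_L(Q)$ and $C_L(D)$.

Lemma~\ref{descent} now gives $ea=1$, that is, $L=\Gtwo(p)$. The group
$\Out(L)$ has order $2$ for $L=\M_{12}$ and $L=\Gtwo(3)$, and is trivial for
$L=\Gtwo(p)$ with $p>3$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{graph}]
We have reduced to the case $R=1$. If $G$ has an abelian minimal normal
subgroup, then Lemma~\ref{soluble} applies. Otherwise $L\le G\le\Aut(L)$ by
Lemma~\ref{simple}. By Lemma~\ref{four} and Theorem~\ref{char}, either
$G\cong\Alt(7)$ or $\Sym(7)$, or one of Lemmas~\ref{L2}, \ref{L3} and \ref{G2}
applies. In each case $G$ is in Table~\ref{answers}. Theorem~\ref{graph} is
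Theorem~\ref{main} applied to the stabilizers of two adjacent vertices.
\end{proof}

It remains to match the groups with the types, as is done in \cite{Parker}. For
$\Alt(7)$ and $\Gtwo(p)$ we follow Parker's method of listing the amalgams over
$T$ and finding each unwanted one in a proper subgroup. We use the known
subgroups $\Alt(6)$ and $\PSL_3(2)$ of $\Alt(7)$, which are Sylow completions of
type $\ty_3$, and the Sylow completions $\Gtwo(2)$ of type $\ty_4^1$ and
$\M_{12}$ of type $\ty_5$ \cite{Gold,Atlas}. We also use three facts about the
$7$-dimensional orthogonal module $V$ for $\Gtwo(p)$, $p$ odd (see
\cite[Chapter 4]{Wilson} and \cite{Atlas}). Involutions have trace $-1$ on $V$.
The long root factor, say $A_1$, in (F2) centralizes $C_V(z)$. Lastly, there is
a subgroup $\Gtwo(2)$ whose derived group is irreducible on $V$.

\begin{proposition}
The type of $\cA$ and the group $G/R$ occur together in Table~\ref{answers},
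with the stated condition on $p$.
\end{proposition}

\begin{proof}
By Lemma~\ref{soluble} we may assume that $R=1$ and that $G$ is almost simple.
Case (a) then holds. If $G>L$, then $|S|=2|T|$, and this together with the
class of $\cA_L$ determines the type of $\cA$, unless $|T|=4$. In that case
$G=\PGL_2(p)$, and $G_2$ is dihedral by (F1), so the type is $\ty_2^1$. It
therefore suffices to consider $\cA_L$. There is nothing to prove if
$T\cong2^2$ or $4\wr2$.

Let $L=\PSL_2(q)$ and $T\cong\Dih(8)$. As involution centralizers are dihedral,
the type is $\ty_3$ or $\ty_2^1$, and the latter forces
$q\equiv\pm23\pmod{48}$. An amalgam of type $\ty_2^1$ in $L$ over $T$ is
determined by the choice of $O_2(L_1)$ among the two fours groups in $T$. These
are conjugate in $N_{\PGL_2(q)}(T)$, so all such amalgams are conjugate in
$\Aut(L)$. If $q=p^2$ and $p\equiv\pm11\pmod{24}$, then by (F1) one of them
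lies in $\PGL_2(p)<L$, so none generates $L$. This leaves divisions 7--10.

Let $L=\Alt(7)$. Type $\ty_2^1$ is impossible, as $L$ has no element of order
$12$. The two fours groups in $T$ have normalizers $\Sym(4)$ and
$(\Alt(4)\times3){:}2$, so there are at most three amalgams of type $\ty_3$
over $T$. They are accounted for by three proper subgroups containing $T$: one
$\Alt(6)$, and one $\PSL_3(2)$ from each of the two conjugacy classes. So the
type is $\ty_2^2$.

If $L=\M_{12}$, then by orders $L_2$ is the centralizer of the central
involution of $T$, so the type is $\ty_5$.

Finally let $L=\Gtwo(p)$, and consider any amalgam $(L_1,L_2,T)$ of type
$\ty_4^1$ in $L$. We use the notation and calculations in the proof of
Lemma~\ref{G2}, which apply whether or not it generates $L$. The groups
$Z=\Omega_1(W)=\Omega_1(T')$ and $Q=C_T(Z)$ depend only on $T$. An element of
odd order in $N_L(Q)$ which centralizes $W$ centralizes $Q$, and so is trivial.
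As $|\Aut(W)|=96$, we get $L_1=N_L(Q)$. Also $O_2(K_2)$ is one of the two
quaternion subgroups $D_k$ of $D$, and $K_2$ centralizes the other. Hence
$K_2\le A_k$ and $K_2=N_{A_k}(D_k)$. So there is at most one amalgam for each
$k\in\{1,2\}$.

If $k=1$, then $K_1$ and $K_2$ both centralize the non-singular $1$-space
$C_V(Z)\le C_V(z)$, so they do not generate $L$. A conjugate of $\Gtwo(2)$
containing $T$ provides an amalgam with $\gen{K_1,K_2}=\Gtwo(2)'$ irreducible
on $V$. This must be the one with $k=2$, and it does not generate $L$ either.
So $\cA_L$ has type $\ty_5$.
\end{proof}

\end{document}
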